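\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Square-Root Bound for Online Maximin Share Allocation with Known Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents arrive one at a time, and each must be handed a bundle of indivisible goods before the next appears.
Their valuations are additive and come from a known list of $k$ types.
Zhou recently proved that a deterministic polynomial-time policy can give every agent a fraction $1/(\sqrt{2k}+432)$ of her truncated proportional share, and hence of her maximin share.
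We give a shorter proof through a simpler policy, with $257$ in place of $432$ and no larger running time.
The policy remembers only which goods and how many agents remain.
An agent who cannot be served with one good receives a bundle found by pipage rounding against a single cubic polynomial.
The analysis maintains one invariant and needs no buckets, exponential potentials, or count of earlier rounds.
\end{abstract}

\section{Introduction}
Place nine goods at the points of the affine plane $\mathbb F_3^2$, and let three agents arrive in turn. The first values each good at one, so her maximin share (MMS) is three. Each line of the plane defines another type, which values the three goods on that line at one and all others at zero. These types have MMS one. Giving the first agent one good harms nobody, since every line keeps two goods for two agents. But any two goods lie on a common line. If she receives both, and the later agents have the type of that line, one of them gets no value. This variant of an obstruction of Kulkarni, Mehta, and Shahkar~\cite[Sec.~4.2]{KMS} shows what a policy must control. A type can afford to lose one unit per arrival, and the danger comes from pairs of goods.

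What fraction of MMS can be promised to everyone when the $k$ possible types are known and an adversary picks the arrivals? Kulkarni et al.~\cite[Theorems~3.1 and~3.3]{KMS} placed the answer between $1/k$ and $O(1/\sqrt k)$. Zhou~\cite[Theorem~3.1]{Zhou} settled its order with a deterministic guarantee of $1/(\sqrt{2k}+432)$, which holds even for the larger truncated proportional share (TPS). We give a short, self-contained proof of that result (Theorem~\ref{thm:main}).

\subsection{Results and techniques}
\paragraph{The guarantee.}
Our policy, \emph{Single-or-Round} (Algorithm~\ref{alg:main}), gives each agent more than a fraction $1/(\sqrt{2k}+257)$ of her TPS whenever that share is positive. It is a different algorithm from Zhou's. For every $k$ its guarantee is at least as large, and its operation count and operand length are within Zhou's bounds.

\paragraph{One objective and one invariant.}
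Zhou selects goods from sorted buckets. The first such selection uses a pair sum together with an exponential product. Later selections use narrower buckets and the product alone, which is carried through the whole history and converted into bounds on the remaining value by taking logarithms.

We look only at the present. With $r$ agents left, we record how far each type's remaining weight falls below $r$ and below $r+1$. The potential is a weighted sum of these shortfalls. A cubic polynomial bounds the potential after any bundle is removed (Lemma~\ref{lem:cubic}), and its value at a uniform fractional bundle is below one (Lemma~\ref{lem:uniform}). Rounding that bundle completes the step. The distinction between first and later selections survives only as two short cases in Lemma~\ref{lem:uniform}. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[tb]
\caption{The two proofs, for $m\ge2$ goods and input length $L$.}
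\label{tab:compare}
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & Zhou~\cite{Zhou} & This paper \\
\midrule
State besides goods and agents left & Sample count, trimmed weights, products & None \\
Choice of a bundle & Sorted buckets of two widths & Pipage rounding \\
Objectives & Two, both with exponential products & One cubic \\
Bound on losses & Depends on the number of samples & Same in all rounds \\
Operations per arrival & $O(km+m\log m)$ & $O(km)$ \\
Bits per operand & $O(kmL)$ & $O(kL)$ \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
MMS is due to Budish~\cite{Budish}, TPS to Babaioff, Ezra, and Feige~\cite{BEF}, and the known-type model to Kulkarni et al.~\cite{KMS}. The rule of giving one good when possible and otherwise sampling from all remaining goods comes from Chawla et al.~\cite{SOS}. From Zhou~\cite{Zhou}, whose proof is the only earlier one we know, we keep the TPS weights, the sampling of twice the target, and the pair estimate summed over types that fixes the constant $1/\sqrt2$. Our rescaling of weights plays the role of Zhou's trimming.

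Li, Wang, and Wu~\cite{LWW} are closest in technique. They treat unknown valuations with a randomized policy, which succeeds with a given probability on each fixed arrival sequence. Their Weighted Pairwise Rounding starts from a common fraction of every remaining item and preserves the current agent's total up to one item. For goods, they measure shortage by a convex piecewise linear function of the remaining value minus the number of waiting agents~\cite[Appendix~E.3.2]{LWW}. Our potential is a function of this kind with two breakpoints, summed over types, and our rounding is a deterministic form of theirs.

That rounding is the pipage method of Ageev and Sviridenko~\cite{AS}. Harvey and Olver~\cite{HO} combine it with pessimistic estimators, and Schmidt, Siegel, and Srinivasan~\cite{SSS} bound tails by elementary symmetric polynomials. What we add is the cubic bound and the invariant, which let one objective serve every round with no loss in the leading constant.

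\section{Model and benchmarks}\label{sec:model}
An instance consists of a number $n\ge1$ of agents, a nonempty set $M$ of $m$ goods, and nonnegative additive valuations $v_1,\ldots,v_k$ on $M$. All of this is known at the start. The types $t_1,\ldots,t_n\in\{1,\ldots,k\}$ of the agents are revealed in order and may repeat. After seeing $t_j$, a policy must give agent $j$ a final bundle $T_j$ of goods not yet allocated. We write $z^+=\max\{z,0\}$.

Both shares refer to the initial goods and to all $n$ agents. The MMS $\mu_t$ of type $t$ is the largest $y$ such that $M$ splits into $n$ parts, each of $v_t$-value at least $y$. The TPS $d_t$ is the largest $y\ge0$ with
\begin{equation}\label{eq:tps}
 \sum_{g\in M}\min\{v_t(g),y\}\ge ny .
\end{equation}
The following facts are known~\cite{BEF,Zhou}. We include the proof for completeness.

\begin{lemma}[Truncated proportional share]\label{lem:tps}
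Let $S_c$ be the value to type $t$ of all goods except her $c$ best. Then $d_t$ is the minimum of $S_c/(n-c)$ over $0\le c\le\min\{m,n-1\}$, and $d_t\ge\mu_t$.
\end{lemma}
\begin{proof}
The left side of~\eqref{eq:tps} is at most $cy+S_c$ for each $0\le c\le m$, with equality when $c$ counts the goods worth more than $y$. So~\eqref{eq:tps} says that $(n-c)y\le S_c$ for all these $c$, which gives the formula. Each part of an MMS partition contributes at least $\mu_t$ to the left side at $y=\mu_t$, so $d_t\ge\mu_t$.
\end{proof}

\paragraph{Policy guarantees.}
Let $\alpha_k$ be the supremum of $\alpha\in[0,1]$ such that every instance with $k$ types has a deterministic policy with $v_{t_j}(T_j)\ge\alpha\mu_{t_j}$ for all arrival sequences and all $j$. Define $\alpha_k^{\mathrm{TPS}}$ in the same way with $d_{t_j}$ in place of $\mu_{t_j}$. By Lemma~\ref{lem:tps}, $\alpha_k\ge\alpha_k^{\mathrm{TPS}}$.

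\paragraph{Computational model.}
For running times, the input lists $n,k,m$ and the $km$ rational item values in $L$ bits. We count arithmetic operations and comparisons, and we bound the length of their operands.

\section{The square-root guarantee}\label{sec:main}
\begin{theorem}\label{thm:main}
For $k\ge1$, put $q=\lceil\sqrt{2k}\rceil+256$. On every instance with $k$ types and every arrival sequence, Algorithm~\ref{alg:main} satisfies $v_{t_j}(T_j)\ge d_{t_j}/q$ for all $j$. Hence
\[
 \alpha_k\ge\alpha_k^{\mathrm{TPS}}\ge\frac1q>\frac1{\sqrt{2k}+257},
 \qquad
 \liminf_{k\to\infty}\sqrt k\,\alpha_k\ge\liminf_{k\to\infty}\sqrt k\,\alpha_k^{\mathrm{TPS}}\ge\frac1{\sqrt2}.
\]
On rational inputs, preprocessing takes $O(km\log(m+1))$ operations and each arrival takes $O(km)$. All operands have $O(kL)$ bits.
\end{theorem}

The denominator in~\cite[Theorem~3.1]{Zhou} is $8(53+\lceil\sqrt{k/32}\rceil)\ge\sqrt{2k}+424>q$, so Theorem~\ref{thm:main} implies the guarantee stated there for every $k$. We have not optimized the constant $256$.

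\paragraph{Overview and choice of parameters.}
Measure value in units of TPS, and let $\beta=1/q$ be the target. Suppose no single good satisfies the current agent. We give her the same fraction of every remaining good, worth $2\beta$ in total, and lose at most $\beta$ by rounding.

A type with exactly one unit per remaining agent falls short only if the bundle contains two of its goods. This costs about $(2\beta)^2/2$ per type on average. The last agent is served as long as the total deficit is at most $1-\beta$, so we need $2k\beta^2$ slightly below one.

A later agent may inherit a deficit and need a larger fraction, which would spoil this estimate. By then, however, most types have gained a spare unit, because the earlier bundle took almost nothing from them. They are hurt only by triples of goods, at a total cost of $O(k\beta^3)=O(\beta)$. The potential therefore tracks both the deficits and the missing spare units.

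\subsection{Weights and the allocation rule}
Let $K=\{t:d_t>0\}$. Sums over $t$ range over $K$. For $t\in K$, define additive weights $w_t(g)=\min\{1,v_t(g)/d_t\}$. By~\eqref{eq:tps},
\begin{equation}\label{eq:weights}
 w_t(M)\ge n,\qquad v_t(G)\ge d_t\,w_t(G)\quad\text{for all }G\subseteq M .
\end{equation}

A \emph{state} $(R,r)$ consists of the remaining goods and the number of agents not yet served. Set $\beta=1/q$ and $\delta=36\beta^2$, and define
\[
 a_t=\bigl(r+1-w_t(R)\bigr)^+,\qquad
 b_t=\bigl(r-w_t(R)\bigr)^+=(a_t-1)^+,\qquad
 \Phi(R,r)=\sum_t(b_t+\delta a_t).
\]
We call $b_t$ the \emph{deficit} of type $t$. The state is \emph{safe} if
\begin{equation}\label{eq:safe}
 \text{all deficits are zero}\qquad\text{or}\qquad\Phi(R,r)\le1-\beta .
\end{equation}
Either alternative gives $b_t\le1-\beta$ for all $t\in K$.

Weight beyond $r+1$ is not needed. In a given state, let $\hat w_t=(r+1)w_t/w_t(R)$ if $w_t(R)>r+1$, and let $\hat w_t=w_t$ otherwise. Then $\hat w_t\le w_t$ and $\hat w_t(R)=r+1-a_t$. Write $e_i$ for the $i$th elementary symmetric polynomial. For $x\in[0,1]^R$, put
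\begin{equation}\label{eq:F}
 E_{t,i}(x)=e_i\bigl((\hat w_t(g)x_g)_{g\in R}\bigr),\qquad
 F=\sum_t\bigl[\delta b_t+(\delta+b_t)E_{t,1}+a_tE_{t,2}+E_{t,3}\bigr].
\end{equation}
The objective $F$ is multilinear and has nonnegative coefficients. We write $\one_G$ for the indicator vector of $G$, and $\one$ for $\one_R$.

\begin{algorithm}[H]
\caption{\emph{Single-or-Round}}\label{alg:main}
\small
\begin{algorithmic}[1]
\State Order the goods arbitrarily, compute the weights $w_t$, and set $R\gets M$.
\For{$j=1,\ldots,n$}
  \State Read $t_j$ and set $r\gets n-j+1$.
  \If{$r=1$} $T_j\gets R$.
  \ElsIf{$t_j\notin K$} $T_j\gets\varnothing$.
  \ElsIf{$w_{t_j}(g)\ge\beta$ for some $g\in R$} $T_j\gets\{g\}$ for the earliest such $g$.
  \Else{} $T_j\gets\textsc{Round}\bigl(F,\,w_{t_j},\,2\beta/w_{t_j}(R)\bigr)$, with $F$ given by~\eqref{eq:F} in the state $(R,r)$.
  \EndIf
  \State Give $T_j$ to agent $j$ and remove it from $R$.
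\EndFor
\Procedure{Round}{$F,u,p$}
  \State For $g\in R$, set $x_g\gets p$ if $u(g)>0$ and $x_g\gets0$ otherwise.
  \While{at least two coordinates of $x$ lie in $(0,1)$}
    \State Let $g,g'$ be the first two such coordinates.
    \State Consider the segment of $[0,1]^R$ on which only $x_g,x_{g'}$ vary and $u(g)x_g+u(g')x_{g'}$ is unchanged.
    \State Move $x$ to the endpoint with smaller $F$, preferring larger $x_g$ in a tie.
  \EndWhile
  \State \Return $\{g\in R:x_g=1\}$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{What rounding preserves}
The next lemma is the standard pipage argument~\cite{AS}.
\begin{lemma}[Pipage rounding]\label{lem:round}
Let $F$ be multilinear with nonnegative coefficients, let $u\colon R\to[0,\beta]$, and let $p\in[0,1]$. After at most $|R|$ moves, \textsc{Round} returns a set $G$ with
\[
 F(\one_G)\le F(p\one),\qquad u(G)\ge p\,u(R)-\beta .
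\]
\end{lemma}
\begin{proof}
The function $F$ is nondecreasing in each coordinate. So initially $F(x)\le F(p\one)$, and $\sum_g u(g)x_g=p\,u(R)$. Along a segment one coordinate rises while another falls, and their product has a nonnegative coefficient in $F$. Thus $F$ is concave on the segment and attains its minimum at an endpoint. Each move therefore does not increase $F$, preserves $\sum_g u(g)x_g$, and makes one more coordinate integral. At most one fractional coordinate is left at the end. Setting it to zero does not increase $F$ and loses at most $\beta$.
\end{proof}

\subsection{The cost of a bundle}
\begin{lemma}[Cubic bound]\label{lem:cubic}
In a safe state, $\Phi(R\setminus G,r-1)\le F(\one_G)$ for every $G\subseteq R$.
\end{lemma}
\begin{proof}
Any numbers $z_1,\ldots,z_\ell\in[0,1]$ satisfy
\begin{equation}\label{eq:triples}
 (z_1+\cdots+z_\ell-2)^+\le e_3(z_1,\ldots,z_\ell).
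\end{equation}
Indeed, $e_3(z)\ge0$, and $e_3(z)-\sum_i z_i+2$ is affine in each coordinate. It therefore attains its minimum at a vertex of the cube. At a vertex with $s$ ones it equals $\binom s3-s+2\ge0$.

Fix $t\in K$, evaluate each $E_{t,i}$ at $\one_G$, and use primes for the state $(R\setminus G,r-1)$. We have $w_t(R\setminus G)\ge\hat w_t(R\setminus G)=r+1-a_t-E_{t,1}$. Hence
\begin{align*}
 a_t'&\le(a_t+E_{t,1}-1)^+\le b_t+E_{t,1},\\
 b_t'&\le(a_t+E_{t,1}-2)^+\le b_tE_{t,1}+a_tE_{t,2}+E_{t,3}.
\end{align*}
The last step is~\eqref{eq:triples} for the list consisting of $\min\{a_t,1\}$, $b_t$, and the weights $\hat w_t(g)$ with $g\in G$. Its first two entries lie in $[0,1]$ and have sum $a_t$ and product $b_t$. Summing $b_t'+\delta a_t'$ over $t$ gives the claim.
\end{proof}

\begin{lemma}[Cost of the uniform point]\label{lem:uniform}
In a safe state with $r\ge2$, let $t_j\in K$ and $p=2\beta/w_{t_j}(R)$. Then $0<p\le1$ and $F(p\one)\le1-\beta$.
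\end{lemma}
\begin{proof}
Safety gives $w_{t_j}(R)\ge r-1\ge1$, so $0<p\le1$ and
\[
 \nu_t:=p\,\hat w_t(R)\le2\beta\,\frac{r+1}{r-1}\le6\beta .
\]
Expanding $\nu_t^i$ shows that $E_{t,i}(p\one)\le\nu_t^i/i!$. Since $\delta=36\beta^2$,
\[
 F(p\one)\le\Sigma+252k\beta^3,\qquad\text{where}\quad
 \Sigma=\sum_t\bigl[(\delta+6\beta)b_t+\tfrac12a_t\nu_t^2\bigr].
\]
The choice of $q$ gives $2k\beta^2\le(1-256\beta)^2\le1-256\beta$. In particular $252k\beta^3\le126\beta$, so it suffices to prove $\Sigma\le1-128\beta$. We check the two alternatives in~\eqref{eq:safe}.

\emph{All deficits are zero.}
Then $a_t\le1$ and $w_{t_j}(R)\ge r$, so $\nu_t\le2\beta(r+1-a_t)/r\le\beta(3-a_t)$. For $a\in[0,1]$ we have $a(3-a)^2=4-(1-a)^2(4-a)\le4$. Thus $\Sigma\le2k\beta^2\le1-256\beta$.

\emph{The potential is at most $1-\beta$.}
Since $\nu_t^2\le\delta$ and $\delta+6\beta\le\frac12$, we get $\Sigma\le\frac12\Phi(R,r)\le\frac12\le1-128\beta$.
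\end{proof}

\subsection{Proof of the value guarantee}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction that each agent arrives in a safe state and, if her type lies in $K$, receives weight at least $\beta$. The initial state has no deficits by~\eqref{eq:weights}.

Suppose agent $j$ arrives in a safe state with $r\ge2$. If the algorithm gives her the empty set or a qualifying single good, she has what she needs. Each $w_t(R)$ drops by at most one while $r$ drops by one. So no $a_t$ or $b_t$ increases, and the next state is safe.

Otherwise every remaining good weighs less than $\beta$ for her, and $T_j$ comes from \textsc{Round}. Lemmas~\ref{lem:round}--\ref{lem:uniform} give
\[
 w_{t_j}(T_j)\ge2\beta-\beta=\beta,\qquad
 \Phi(R\setminus T_j,r-1)\le F(\one_{T_j})\le F(p\one)\le1-\beta .
\]
Again the next state is safe. If the last agent has type $t\in K$, she receives $w_t(R)\ge1-b_t\ge\beta$.

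By~\eqref{eq:weights}, weight $\beta$ yields value at least $d_{t_j}/q$. Types outside $K$ have target zero. The bounds on $\alpha_k^{\mathrm{TPS}}$ and $\alpha_k$ follow, and Lemma~\ref{lem:time} gives the running time.
\end{proof}

\subsection{Running time}
\begin{lemma}[Operations and operand length]\label{lem:time}
Algorithm~\ref{alg:main} meets the computational bounds of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
One sort per type computes the shares by Lemma~\ref{lem:tps}. On an arrival, $O(km)$ operations give all $a_t$, $b_t$, $\hat w_t$, and the truncated products
\[
 \prod_{g\in R}\bigl(1+\hat w_t(g)x_gY\bigr)\equiv1+E_{t,1}Y+E_{t,2}Y^2+E_{t,3}Y^3\pmod{Y^4}.
\]
Changing one coordinate of $x$ divides out one factor and multiplies in another, at constant cost per type. Each of the at most $m$ moves therefore takes $O(k)$ operations.

After clearing the input denominators, all values are integers of $O(L)$ bits. By Lemma~\ref{lem:tps}, the weights $w_t(g)$ of one type have a common denominator of $O(L)$ bits, and so do the weights $\hat w_t(g)$. In \textsc{Round}, and at both endpoints it examines, every coordinate except the first fractional one lies in $\{0,p,1\}$. That coordinate is determined by $\sum_g u(g)x_g=2\beta$. So $x$ also has a common denominator of $O(L)$ bits. As $F$ has degree three, each type's summand has $O(L)$ bits, and their total has $O(kL)$ bits.
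\end{proof}

\section{Open questions}
Zhou~\cite[Sec.~6]{Zhou} asks whether $\sqrt k\,\alpha_k$ tends to $\sqrt2$. The opening example rules this out. For a prime $\ell$, take $\ell$ agents, the $\ell^2$ points of $\mathbb F_\ell^2$ as goods, one type that values all of them equally, and one type for each of the $\ell^2+\ell$ lines. Send the first type first. If she gets at most one good, she has at most $1/\ell$ of her MMS. If she gets two or more, some line keeps at most $\ell-2$ goods for $\ell-1$ further agents of its type. Hence $\alpha_k\le1/\ell$ whenever $k\ge\ell^2+\ell+1$. Ratios of consecutive primes tend to one, so $\limsup_{k\to\infty}\sqrt k\,\alpha_k\le1$.

Does $\sqrt k\,\alpha_k$ tend to one? The constant $1/\sqrt2$ in Theorem~\ref{thm:main} comes from the pair cost $2\beta^2$ in Lemma~\ref{lem:uniform}. A rounding rule that lowered this cost to $(1+o(1))\beta^2$, while keeping the other terms of the same order, would be a natural route.

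\section*{Use of generative AI}
This paper, including its proofs, was written by Claude, an AI model. The proofs have not been formally verified.

\end{document}
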